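\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Number of annuli]{Number of annuli on an affine surface of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary: 14R05, secondary: 14J29, 14E30}
\keywords{annulus, homology plane, logarithmic general type, BMY inequality}

\begin{abstract}
We prove that the number of curves homeomorphic to $\C^*$ on a smooth affine
surface of logarithmic general type is finite, and bounded in terms of the
Euler characteristic of the surface alone. For $\Q$--homology planes the bound
is an absolute constant. This answers the finiteness question of Miyanishi.
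\end{abstract}

\maketitle

\section{Introduction}

A surface of logarithmic general type is expected to carry very few curves of
simple topology. The best studied affine case is that of
\textit{$\Q$--homology planes}, i.e.\ smooth complex surfaces with the rational
homology of a point. By results of M.~Zaidenberg [Za1] and of M.~Miyanishi and
S.~Tsunoda [MT] (see also [GM]), a $\Q$--homology plane of general type contains
no curve homeomorphic to $\C$. The next topological type is that of an
\textit{annulus}, a closed curve homeomorphic to $\C^*$. Annuli do occur on
such surfaces. In the Montreal problem list of 1994 Zaidenberg recorded
Miyanishi's question whether there can be only finitely many embedded copies
of $\C^*$ (see [Za2], item 1.1 of Zaidenberg's section).

For projective surfaces much is known. F.~Bogomolov [Bo] proved that a surface
of general type with $c_1^2>c_2$ has finitely many rational and elliptic curves.
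S.~Lu and Y.~Miyaoka [LM] obtained the finiteness of smooth such curves on every
surface of general type, and Miyaoka [Mi2] gave explicit degree bounds. The
closest result for open surfaces $X\setminus D$ that we know of is due to
P.~Sabatino [Sa], who extended Miyaoka's bounds to the case when $K_X+D$ is big
and nef. The boundary of a $\Q$--homology plane is a tree of rational curves,
so $K_X+D$ is never nef there. Moreover, the closure of an annulus can be very
singular at infinity.

One can also ask for a bound which is uniform in the surface. Minimal
projective surfaces of general type with a given Euler characteristic form a
bounded family. Affine ones do not, already for Euler characteristic one (see
Section 4). We show that a uniform bound exists nevertheless, and that one may
allow self--intersections. Call a closed irreducible curve \textit{parabolic}
if its normalization is $\C$ or $\C^*$.

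\begin{theorem}
For all integers $e\ge1$ and $b\ge0$ there is a number $N(e,b)$ with the
following property. A smooth complex affine surface of logarithmic general type
with Euler characteristic at most $e$ contains at most $N(e,b)$ parabolic curves
with first Betti number at most $b$.
\end{theorem}

Nothing is assumed about the cusps of the curves or about their behaviour at
infinity. A $\Q$--homology plane is affine [Fu], and the closure of the image
of an injective morphism from $\C^*$ is a parabolic curve with $b_1\le1$. Hence
we get the following answer to Miyanishi's question.

\begin{corollary}
There is an absolute constant $N$ such that in any $\Q$--homology plane of
logarithmic general type at most $N$ curves are closures of injective images of
$\C^*$. In particular, such a plane contains at most $N$ annuli.
\end{corollary}

The proof starts, as in [MT], by applying the logarithmic
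Bogomolov--Miyaoka--Yau (BMY) inequality to the complement of the curve. This
bounds the degree of the curve by its topology. Next we use the technique of
birational boundedness from [Al, HMX1] to find an open subset of the surface
which belongs to a bounded family. The surface itself is recovered from this
subset by an unbounded number of blow--ups. The main point is that only a
bounded number of them matters for curves of bounded degree.

We do not compute $N(e,b)$. For pairwise disjoint annuli in a $\Q$--homology
plane the exact bound is four; a short proof is given in Section 4. We do not
address the companion question in [Za2], whether every such plane contains at
least one annulus. Finiteness without any bound on $b$ is a case of the
Lang--Vojta conjecture and is not proved here.

\section{Invariants of affine surfaces}

We work over $\C$. By an \textit{snc pair} $(X,D)$ we mean a smooth projective
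surface with a reduced simple normal crossing divisor. It is a
\textit{completion} of $U$ if $U=X\setminus D$. The topological Euler
characteristic is denoted by $\chi$.

\subsection{Logarithmic forms}

Let $U$ be a smooth affine surface with a completion $(X,D)$. Then $D$ is
connected and supports an ample divisor. We regard
\[
R_k(U)=H^0\bigl(X,k(K_X+D)\bigr)
\]
as a space of rational $k$--canonical forms. The same space is obtained from
any snc pair $(X',D')$ with a proper birational morphism $X'\setminus D'\to U$
(see [Ii, Chapter 11]). The \textit{volume} of $U$ is
\[
\vol(U)=\vol(K_X+D)=\limsup_{k\to\infty}\,2k^{-2}\dim R_k(U),
\]
and $U$ is of (logarithmic) \textit{general type} if $\vol(U)>0$.

Let $G$ be an irreducible curve on a smooth projective surface birational to
$U$. We say that $G$ is \textit{at infinity} if its center on $X$ is contained
in $D$. The formula for the canonical divisor of a blow--up shows that every
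$\omega\in R_k(U)$, $k\ge1$, has the following properties.

\begin{itemize}
\item[(P1)] The order of the pole of $\omega$ along $G$ is at most $k$.
\item[(P2)] If $G$ is not at infinity, then $\omega$ has no pole along $G$.
\item[(P3)] If the center of $G$ is a point of $U$, then $\omega$ vanishes
along $G$.
\end{itemize}

We use two deep results. The first is the BMY inequality [Mi1, KNS, La], in the
form which involves the positive part of $K_X+D$ (see [Pa, Corollary 2.5]). The
terms coming from quotient singularities are absent, because $D$ is connected
and not negative definite.

\medskip
\textbf{Proposition 2.1.} \textit{If $U$ is a smooth affine surface of general
type, then $\vol(U)\le3\chi(U)$.}
\medskip

The second is a special case of [HMX2, Theorem 1.3]. For surfaces the method
goes back to V.~Alexeev [Al].

\medskip
\textbf{Proposition 2.2.} \textit{There is an integer $m\ge1$ such that for
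every snc pair $(X,D)$ with $K_X+D$ big the system $|m(K_X+D)|$ maps $X$
birationally onto its image.}
\medskip

We fix such an $m$ and put $\gamma=\frac34(4m+1)^2$. The next lemma converts
volumes into degrees. It is a variant of [HMX1, Lemma 3.2].

\medskip
\textbf{Lemma 2.1.} \textit{Let $(X,B)$ be an snc pair with $K_X+B$ big. Let
$|M|$ be a base point free system which defines a birational morphism
$X\to S$ onto its image, and assume that $|m(K_X+B)-M|\ne\emptyset$. Then}
\[
(K_X+B)\cdot M\le\tfrac{\gamma}{3}\vol(K_X+B).
\]

\textit{Proof.} Run the minimal model program for $K_X+B$ over $S$. We obtain a
birational morphism $g:X\to X_1$ over $S$ such that the pair $(X_1,g_*B)$ is log
canonical, the divisor $Q=K_{X_1}+g_*B$ is nef over $S$, and
\[
K_X+B=g^*Q+E
\]
with $E$ effective and $g$--exceptional. We have $M=g^*M_1$ for a nef Cartier
divisor $M_1$ pulled back from $S$.

By the cone theorem [Fj, Theorem 1.1], every $Q$--negative extremal ray of $X_1$
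is spanned by a curve $\Gamma$ with $Q\cdot\Gamma\ge-4$. Such a curve is not
contracted in $S$, so $M_1\cdot\Gamma\ge1$. Hence $L=Q+4M_1$ is nef, and
\[
L^2\le\vol(K_X+B+4M)\le(4m+1)^2\vol(K_X+B).
\]
On the other hand $L\cdot Q\ge0$, since $Q$ is big. Therefore
\[
L^2\ge4L\cdot M_1\ge4Q\cdot M_1=4(K_X+B)\cdot M. \qquad\qed
\]

\subsection{Surfaces of bounded degree}

We need two statements about bounded families. The first one is standard.

\medskip
\textbf{Lemma 2.2.} \textit{For every $c$ there is $c'$ with the following
property. Let $S\subset\PP^r$ be an irreducible surface and $\Sigma\subset S$ a
reduced curve, where $r$, $\deg S$ and $\deg\Sigma$ are at most $c$. Then there
exist a nonempty smooth affine open set $W\subset S\setminus\Sigma$, a completion
$(Y,Y\setminus W)$ with a morphism $\rho:Y\to S$ extending the inclusion, and a
very ample divisor $H$ on $Y$, such that}
\[
b_1(W)\le c',\qquad H^2\le c',\qquad H\cdot(Y\setminus W)\le c',
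\]
\textit{and $H\cdot C\le c'\,\rho^*\mathcal O(1)\cdot C$ for every irreducible
curve $C\subset Y$ meeting $W$.}
\medskip

\textit{Proof.} The pairs $(S,\Sigma)$ are parametrized by a scheme of finite
type. By Noetherian induction it suffices to treat the members of an irreducible
family over a dense open subset of the base. A generically finite base change
is allowed.

In the geometric generic fiber choose a hypersurface section which contains
$\Sigma$ and the singular locus, and let $W$ be its complement. Resolve the
surface and this section by blow--ups with centers outside $W$. The resolution
has a very ample divisor $H=a\rho^*\mathcal O(1)-A$, where $A$ is effective and
disjoint from $W$. These data extend over a dense open subset of the base. After
shrinking it, the intersection numbers and $b_1(W)$ are constant. Finally,
$A\cdot C\ge0$ if $C$ meets $W$. \qed

\medskip
\textbf{Lemma 2.3.} \textit{For every $c$ there is $n(c)$ with the following
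property. Let $(Y,B)$ be an snc pair with $K_Y+B$ big, and let $H$ be very ample
with $H^2\le c$ and $H\cdot B\le c$. Then at most $n(c)$ curves $C\subset Y$ with
$H\cdot C\le c$ admit a birational parametrization $f:\PP^1\to C$ such that
$f(\C^*)\cap B=\emptyset$.}
\medskip

\textit{Proof.} Embed $Y$ in $\PP^5$ by sections of $H$. The maps $f$ in question
form a constructible subset of the space of maps $\PP^1\to\PP^5$ of degree at
most $c$. Suppose that they have infinitely many different images. Then this
subset contains a smooth irreducible locally closed curve $T$ along which the
image varies. We get a dominant morphism $\C^*\times T\to Y\setminus B$.
Logarithmic pluricanonical forms pull back to such forms, so $\C^*\times T$ is
of general type. This is false, and hence the number of curves is finite for
each pair $(Y,B)$.

Now let $Y$ and $B$ vary. In the product of three Chow varieties of cycles of
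degree at most $c$ in $\PP^5$, consider the set of triples $(Y,B,C)$ for which
$C\subset Y$ and $C$ has a parametrization as in the statement. We impose no
condition on $K_Y+B$ here. By Chevalley's theorem this set is constructible.
Therefore the finite fibers of its projection $(Y,B,C)\mapsto(Y,B)$ have bounded
cardinality. \qed

\subsection{Scheme of the proof of Main Theorem}

Let $U$ be a smooth affine surface of general type with $\chi(U)\le e$, and fix
a completion $(X,D)$. A quantity is called \textit{bounded} if it does not exceed
a number which depends only on $e$ and $b$. The proof has four steps.

\begin{itemize}
\item[A] We bound the degrees of the surface, of its boundary and of our curves
under the map given by $R_m(U)$.
\item[B] We find an open set $W\subset U$ with a completion of bounded degree,
and we show that $U\setminus W$ contains a bounded number of curves.
\item[C] A curve may meet the boundary of this completion at places which are
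finite points of $U$. We get rid of these places by a bounded number of
blow--ups, keeping the pair of general type.
\item[D] We apply Lemma 2.3 to the resulting pair.
\end{itemize}

\section{Proof of Main Theorem}

\subsection{Step A}

Let $\pi:X'\to X$ be a sequence of point blow--ups which resolves the map given
by $R_m(U)$. Its centers may lie over $U$. Let $D'$ be the reduced preimage of
$D$, and write
\[
|m(K_{X'}+D')|=|M|+Z,
\]
where $Z$ is the fixed part and $|M|$ is base point free. By Proposition 2.2,
$|M|$ defines a birational morphism $\varphi:X'\to S\subset\PP^r$.

Put $\lambda=(K_{X'}+D')\cdot M$. Lemma 2.1 and Proposition 2.1 give
$0\le\lambda\le\gamma e$. Since $M$ is nef and $M^2+Z\cdot M=m\lambda$, we have
\begin{equation}\label{3.1}
\deg S=M^2\le m\gamma e,\qquad Z\cdot M\le m\gamma e.
\end{equation}
Also $r\le\deg S+1$, as $S$ lies in no hyperplane. A general member of $|M|$ is
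smooth and irreducible, so $K_{X'}\cdot M\ge-2-M^2$ by adjunction. Thus
\begin{equation}\label{3.2}
D'\cdot M=\lambda-K_{X'}\cdot M\le(m+1)\gamma e+2.
\end{equation}

\medskip
\textbf{Lemma 3.1.} \textit{Let $C\subset U$ be a closed irreducible curve with
$b_1(C)\le b$, and let $C'\subset X'$ be the strict transform of its closure.
Then $M\cdot C'\le\gamma(e+b)$.}
\medskip

\textit{Proof.} The surface $U\setminus C$ is affine and of general type. As
$\chi(C)=1-b_1(C)$, Proposition 2.1 gives $\vol(U\setminus C)\le3(e+b)$.

Choose a sequence of blow--ups $\tau:X''\to X'$ such that the reduced preimage
$B$ of $D\cup C$ has simple normal crossings. The morphism
$X''\setminus B\to U\setminus C$ is proper and birational, so
$\vol(K_{X''}+B)=\vol(U\setminus C)$. The divisor $B$ contains the reduced
preimage of $D'$ and the strict transform $C''$ of $C'$. Hence
\[
K_{X''}+B\ge\tau^*(K_{X'}+D')+C''.
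\]
In particular Lemma 2.1 applies to $(X'',B)$ and $\tau^*M$, and we obtain
\[
\lambda+M\cdot C'\le(K_{X''}+B)\cdot\tau^*M\le\gamma(e+b). \qquad\qed
\]

\subsection{Step B}

The divisor $D'$ is connected and supports a big and nef divisor. So
$D'\cdot M>0$, and $\varphi(D')$ is a curve without isolated points. Let $Z'$ be
the union of the components of $Z$ which are not contracted by $\varphi$, and put
\[
\Sigma=\varphi(D')\cup\varphi(Z').
\]
By \eqref{3.1} and \eqref{3.2} the numbers $r$, $\deg S$ and $\deg\Sigma$ are
bounded. Let $W$, $Y_0$ and $H_0$ be the open set, the surface and the divisor
provided by Lemma 2.2.

\medskip
\textbf{Lemma 3.2.} \textit{The map $\pi\circ\varphi^{-1}$ is an open embedding
of $W$ in $U$. The number of irreducible curves in $U\setminus W$ is at most
$s:=e+2b_1(W)$.}
\medskip

\textit{Proof.} The set $\varphi^{-1}(W)$ is disjoint from $D'$, so $\pi$ maps it
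to $U$. The morphism $\varphi^{-1}(W)\to W$ is proper and birational and $W$ is
smooth, so these two surfaces have the same regular functions. Since $U$ is
affine, $\pi$ descends to a birational morphism $j:W\to U$.

Suppose that $j$ contracts a curve. By (P3) all forms in $R_m(U)$ vanish along
the strict transform of this curve on $X'$. The strict transform is then a
component of $Z'$, which contradicts $W\cap\Sigma=\emptyset$. Thus $j$ is
quasi--finite, and it is an open embedding by Zariski's main theorem.

The number of curves in $U\setminus W$ equals $\dim H^2(U,W;\Q)$. By the exact
sequence of the pair it is at most $b_1(W)+b_2(U)$. As $U$ is affine,
$b_2(U)=\chi(U)-1+b_1(U)$. Finally $b_1(U)\le b_1(W)$, because
$\pi_1(W)\to\pi_1(U)$ is onto. \qed
\medskip

Note that $s$ is bounded. Let $\mathcal C$ be the set of parabolic curves
$C\subset U$ with $b_1(C)\le b$ which meet $W$. At most $s$ curves are left out,
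so it remains to bound the cardinality of $\mathcal C$.

For $C\in\mathcal C$ let $C_0$ be the closure of $C\cap W$ in $Y_0$. By Lemmas
2.2 and 3.1 the degree $H_0\cdot C_0$ is bounded. The intersection number of two
curves without a common component on $Y_0$ is at most the product of their
degrees, as one sees from a general projection to $\PP^2$. So there is a bounded
integer $\Lambda$ such that
\begin{equation}\label{3.3}
C_0\cdot(Y_0\setminus W)\le\Lambda\qquad\text{for all }C\in\mathcal C.
\end{equation}

\subsection{Step C}

We construct snc pairs $(Y_i,B_i)$, $i=0,1,\dots,\Lambda$, with
$W\subset Y_i\setminus B_i$ and such that

\begin{itemize}
\item[(a)] all components of $B_i$ are at infinity;
\item[(b)] $R_k(U)\subset H^0\bigl(Y_i,k(K_{Y_i}+B_i)\bigr)$ for all $k\ge1$.
\end{itemize}

Let $B_0$ be the sum of those components of $Y_0\setminus W$ which are at
infinity. No other curve on $Y_0$ is at infinity, so (b) follows from (P1) and
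(P2).

Assume that $(Y_i,B_i)$ is constructed. For $C\in\mathcal C$ let $C_i$ be the
closure of $C\cap W$ in $Y_i$, and let $f_{C,i}:\PP^1\to C_i$ be its
normalization. The normalization $C^\nu$ of the affine curve $C$ is an open
subset of this $\PP^1$. We choose the coordinate so that $\C^*\subset C^\nu$. Put
\[
T_i=B_i\cap\bigcup_{C\in\mathcal C}f_{C,i}(C^\nu).
\]
We do not yet know that $\mathcal C$ is finite, but the following holds.

\medskip
\textbf{Lemma 3.3.} \textit{The set $T_i$ has at most $s$ points.}
\medskip

\textit{Proof.} Let $t=f_{C,i}(z)\in B_i$ with $z\in C^\nu$, and let $x\in U$ be
the image of $z$ in $C$. Take a smooth projective surface $V$ with birational
morphisms $p:V\to Y_i$ and $q:V\to X$ which are compatible with the embeddings of
$W$. The fiber $F=p^{-1}(t)$ is connected.

The lift of $f_{C,i}$ to $V$ sends $z$ to a point of $F$, so $x\in q(F)$. The
fiber $F$ also meets the strict transform of a component of $B_i$, and by (a) the
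latter is mapped by $q$ into $D$. Thus $q(F)$ is connected, contains $x$ and
meets $D$. It follows that some component of $F$ is mapped onto a curve
$\Gamma\subset X$ passing through $x$.

The center of $\Gamma$ on $Y_i$ is the point $t$. In particular $\Gamma$ does not
meet $W$, so $\Gamma\cap U$ is one of the curves counted in Lemma 3.2. Since
$\Gamma$ determines $t$, the lemma follows. \qed
\medskip

Let $\sigma:Y_{i+1}\to Y_i$ be the blow--up of $T_i$, with exceptional curves
$E_t$. We define $B_{i+1}$ as the strict transform of $B_i$ together with those
$E_t$ which are at infinity \textit{and} lie over a double point of $B_i$. This
is a simple normal crossing divisor which satisfies (a).

To check (b), by (P1) it is enough to show that $\omega\in R_k(U)$ has no pole
along a curve $E_t\not\subset B_{i+1}$. If $E_t$ is not at infinity, this is
(P2). Otherwise $t$ is a smooth point of $B_i$. In local coordinates with
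$B_i=\{u=0\}$, property (b) for $Y_i$ gives
\[
\omega=h(u,v)\Bigl(\frac{du\wedge dv}{u}\Bigr)^{k}
\]
with $h$ holomorphic. Both $du\wedge dv$ and $u$ vanish to order one along $E_t$,
so $\omega$ has no pole there. This completes the construction.

\medskip
\textbf{Lemma 3.4.} \textit{We have
$f_{C,\Lambda}(C^\nu)\cap B_\Lambda=\emptyset$ for all $C\in\mathcal C$.}
\medskip

\textit{Proof.} The multiplicity of $E_t$ in $\sigma^*B_i$ is one or two, and
$E_t$ can be a component of $B_{i+1}$ only in the second case. Therefore
$B_{i+1}\le\sigma^*B_i-\sum_tE_t$, and
\begin{equation}\label{3.4}
C_{i+1}\cdot B_{i+1}\le C_i\cdot B_i-\sum_{t\in T_i}\mathrm{mult}_tC_i.
\end{equation}
Suppose that $f_{C,\Lambda}(z)\in B_\Lambda$ for some $z\in C^\nu$. Since each
$B_{i+1}$ is mapped into $B_i$, we have $f_{C,i}(z)\in T_i$ for every
$i<\Lambda$. So the sum in \eqref{3.4} is positive for every $i<\Lambda$.
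Together with \eqref{3.3} this gives $C_\Lambda\cdot B_\Lambda\le0$. But
$C_\Lambda$ meets $B_\Lambda$ and is not contained in it, a contradiction. \qed

\subsection{Step D}

Define divisors $H_i$ on $Y_i$ by
\[
H_{i+1}=(s+1)\sigma^*H_i-\sum_{t\in T_i}E_t .
\]
If $H_i$ is very ample, then the ideal sheaf of at most $s$ points, twisted by
$sH_i$, is globally generated. So $H_{i+1}$ is very ample too. Moreover,
\begin{gather*}
H_{i+1}^2\le(s+1)^2H_i^2,\qquad H_{i+1}\cdot B_{i+1}\le(s+1)H_i\cdot B_i+s,\\
H_{i+1}\cdot C_{i+1}\le(s+1)H_i\cdot C_i .
\end{gather*}
As $s$ and $\Lambda$ are bounded, there is a number $c=c(e,b)$ which bounds
$H_\Lambda^2$, $H_\Lambda\cdot B_\Lambda$ and $H_\Lambda\cdot C_\Lambda$ for all
$C\in\mathcal C$.

By (b) the divisor $K_{Y_\Lambda}+B_\Lambda$ is big. By Lemma 3.4 each
$f_{C,\Lambda}$ maps $\C^*$ to $Y_\Lambda\setminus B_\Lambda$. Different curves
$C$ give different curves $C_\Lambda$, so Lemma 2.3 shows that $\mathcal C$ has
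at most $n(c)$ elements. Hence $U$ contains at most $n(c)+s$ parabolic curves
with $b_1\le b$. This proves Main Theorem. \qed

\section{Disjoint annuli}

For disjoint curves the classical Castelnuovo--de Franchis argument gives an
explicit bound, which may be known to specialists.

\medskip
\textbf{Proposition 4.1.} \textit{A $\Q$--homology plane $U$ of general type
contains at most four pairwise disjoint annuli.}
\medskip

\textit{Proof.} Let $V$ be the complement of $n\ge4$ disjoint annuli. It is
affine, $\chi(V)=1$ and $b_1(V)=n$, so $b_2(V)=n$. The Picard group of $U$ is
finite, so each annulus is the zero set of a regular function $g_i$. The forms
$dg_i/g_i$ span a space $\Omega$ of dimension $n$. Logarithmic $2$--forms inject
into $H^2(V,\C)$ by [De], so the wedge product on $\Lambda^2\Omega$ has rank at
most $n$. The Grassmannian of planes in $\Omega$ has dimension $2n-4\ge n$. Hence
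$\eta_1\wedge\eta_2=0$ for two independent forms $\eta_1,\eta_2\in\Omega$.

Resolve the rational function $\eta_1/\eta_2$ on a completion of $V$, and let $f$
be the fibration given by the Stein factorization. Its base is $\PP^1$, because
$b_1(U)=0$. The closed forms $\eta_1$ and $\eta_2$ are pull--backs of independent
logarithmic forms on $\PP^1$, which together have at least three poles. The
fibers over these poles do not meet the preimage of $V$. So $f$ induces a
morphism from $V$ onto an open set $B\subset\PP^1$ with $\chi(B)\le-1$.

The general fiber $F$ of this morphism has $\chi(F)\le-1$, since $V$ is of
general type. Suzuki's inequality $\chi(V)\ge\chi(B)\chi(F)$ (see [Su, Gu]) now
gives $b_1(B)=b_1(F)=2$. A unit on $V$ which is constant on general fibers comes
from a unit on $B$. Comparing the ranks of the groups of units modulo constants,
we get $n\le b_1(B)+b_1(F)=4$. \qed

\medskip
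\textbf{Example 4.1.} The following construction is well known (compare [MS]).
Let $V=(\C\setminus\{0,1\})^2$, with coordinates $x,y$, be the complement of six
lines in $\PP^1\times\PP^1$. Fix $n\ge3$. Perform weighted blow--ups with weights
$(1,n)$ at $(0,0)$ and $(1,1)$, and with weights $(n,1)$ at $(0,1)$ and $(1,0)$.
Let $U_n$ be the complement of the strict transforms of the six lines. It is a
smooth surface, which is the union of $V$ and four disjoint copies of $\C^*$. In
particular $\chi(U_n)=1$.

The orders of $x$, $x-1$, $y$, $y-1$ along the four annuli form a matrix with
determinant $\pm(n^4-1)$. Hence $b_1(U_n)=0$, and $H^2(U_n,\mathbb Z)$ has a
subgroup of order $n^4-1$. The boundary is connected, so $b_3(U_n)=0$ and $U_n$
is a $\Q$--homology plane. It is of general type, because $R_{4k}(U_n)$ contains
the forms
\[
h(x,y)\,\frac{(dx\wedge dy)^{4k}}{\bigl(x(x-1)y(y-1)\bigr)^{3k}}
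\]
for all polynomials $h$ of degree at most $2k$ in each variable.

Thus Proposition 4.1 is sharp. The torsion in the cohomology of $U_n$ is
unbounded, so the surfaces covered by the Corollary do not form a bounded family.

\end{document}
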